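# Oscillators and Connection Coefficients for Macdonald Polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Expand the Macdonald polynomials $P_\lambda(q,T)$ in the basis $P_\nu(q,t)$, with all parameters between $0$ and $1$. In two variables a formula of Rogers shows that the coefficients are nonnegative when $T\le t$. We settle the corresponding question in three variables: all coefficients are nonnegative exactly when $T=t$ or $T\le t^2$. It follows that the conjecture of Anshelevich and Huang on Jack polynomials holds, at every value of the Jack parameter, for shapes with at most three columns. For the same shapes we obtain Haglund's Schur positivity at each real $q$ between $0$ and $1$. The proof writes Macdonald's scalar product as a trace over two $q$-oscillators.

## 1. Introduction

Fix $0<q<1$. We write $(a)_n=(1-a)(1-aq)\cdots(1-aq^{n-1})$ and $\{n\}=1-q^n$, and ${n\brack i}$ is the $q$-binomial coefficient. The connection coefficients of the Macdonald polynomials [8] are defined by

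$$P_\lambda(z;q,T)=\sum_\nu K_{\lambda\nu}\,P_\nu(z;q,t).\tag{1}$$

In two variables the $P_\lambda$ are, up to normalization, the $q$-ultraspherical polynomials $C_\ell$. There (1) is Rogers' formula [5, §7.6],

$$C_\ell(x;T|q)=\sum_r t^r\,\frac{(T/t)_r\,(T)_{\ell-r}\,(1-tq^{\ell-2r})}{(q)_r\,(t)_{\ell-r+1}}\;C_{\ell-2r}(x;t|q).\tag{2}$$

In more variables the coefficients need not factor, and their signs are the subject of two conjectures.

Haglund conjectured that the integral form $J_\mu(q,q^k)/(1-q)^{|\mu|}$ has Schur coefficients in $\mathbb N[q]$ (see [1]). Yoo [9] proved this for two columns and for certain hooks. Bhattacharya [3] treated the coefficients whose Kostka number is one.

Anshelevich and Huang [2] conjectured that the Jack polynomial $J^{(\alpha)}_\mu$ is a nonnegative combination of the $J_\lambda^{(k\alpha)}$, for every $\alpha>0$ and every positive integer $k$. Their results, for hooks and for $k=2$, concern the case in which one of the two bases is the Schur basis.

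We determine the exact range of positivity in three variables.

**Theorem 1.** *Let $0<t<1$ and $0\le T<1$. The coefficients $K_{\lambda\nu}$ are nonnegative for all partitions $\lambda,\nu$ with at most three parts if and only if $T=t$ or $T\le t^2$.*

The dual Cauchy identity [8, VI (5.4)] says that $\sum_\lambda P_\lambda(z;q,t)P_{\lambda'}(x;t,q)$ does not depend on $t$. Hence (1) is equivalent to

$$P_{\nu'}(x;t,q)=\sum_\lambda K_{\lambda\nu}\,P_{\lambda'}(x;T,q).\tag{3}$$

Here $\lambda$ dominates $\nu$, so it has at most three parts when $\nu$ does. This gives results in any number of variables.

**Corollary 2.** *(a) If $\mu$ has at most three columns and $0<t\le q^2$, then $P_\mu(x;q,t)$ is Schur positive. In particular this holds at $t=q^k$ for all $k\ge2$.*

*(b) Let $\alpha>0$ and let $k\ge2$ be real. The coefficient of $J_\lambda^{(k\alpha)}$ in $J_\mu^{(\alpha)}$ is nonnegative if $\mu$ has at most three columns, and also if $\lambda$ has at most three rows.*

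For (a), put $T=q$ in (3) and exchange the names of $q$ and $t$. For (b), put $T=t^k$ and let $q\to1$, with $t=q^\alpha$ in (3) and $t=q^{1/(k\alpha)}$ in (1).

We do not prove either conjecture for all shapes. Also, (a) concerns real values of $q$, and does not give the positivity of coefficients in $q$ that Haglund asks for.

**Example 3.** The Cauchy identity and the specialization [8, VI (6.17)] give

$$K_{(2),(11)}=\frac{\{2\}(t-T)}{(1-qt)(1-qT)},\qquad K_{(3),(111)}=\frac{\{2\}\{3\}(t-T)(t^2-T)}{(1-qt)(1-qt^2)(1-qT)(1-q^2T)}.\tag{4}$$

The first is negative for $T>t$ and the second for $t^2<T<t$. The condition in Theorem 1 is therefore necessary.

A short separate argument, given at the end of Section 3, covers one more family.

**Proposition 4.** *The conjecture of Anshelevich and Huang holds for every $\alpha>0$ when $\mu$ is a hook.*

## 2. Oscillators and Levels

Throughout this section $0<t<1$. Let $\mathcal P$ be the ring of symmetric polynomials restricted to $|z_1|=|z_2|=|z_3|=1$, $z_1z_2z_3=1$. It is generated by $e=z_1+z_2+z_3$ and $\bar e$.

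On this torus $P_\lambda=P_\lambda(z;q,t)$ depends only on the *weight* $(m,n)=(\lambda_1-\lambda_2,\lambda_2-\lambda_3)$, which we also call $\lambda$. Complex conjugation exchanges $m$ and $n$. Put $\delta_1=(2,-1)$ and $\delta_2=(-1,2)$, and write $\mu\le\lambda$ when $\lambda-\mu\in\mathbb N\delta_1+\mathbb N\delta_2$. Terms with a negative index are zero.

Set $W_\lambda=P_\lambda(z;q,0)$. We use the following facts from [8, VI (9.5), (6.24), (4.13)]. The $P_\lambda$ are orthogonal for the density $\Delta_t=\prod_{i\ne j}(z_i/z_j)_\infty/(tz_i/z_j)_\infty$. The Pieri rule and the Cauchy identity for the $W_\lambda$ read

$$e\,W_{(m,n)}=W_{(m+1,n)}+\{m\}W_{(m-1,n+1)}+\{n\}W_{(m,n-1)},\tag{5}$$

$$\sum_{m,n}\frac{t^{m+2n}\,|W_{(m,n)}|^2}{(q)_m(q)_n}=\text{const}\cdot\frac{\Delta_t}{\Delta_0}.\tag{6}$$

By the tableau formula [8, VI (7.13′)], for $m\ge 2$ the monomial of weight $\lambda-\delta_1$ has coefficient $(1-t)\{m\}/((1-q)(1-tq^{m-1}))$ in $P_\lambda$. Put

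$$\kappa_0=0,\qquad \kappa_m=\frac{t}{(1-q)(1-tq^{m-1})}\quad(m\ge1).$$

Then

$$P_\lambda=W_\lambda-\kappa_m\{m\}\{m-1\}W_{\lambda-\delta_1}-\kappa_n\{n\}\{n-1\}W_{\lambda-\delta_2}+\cdots,\tag{7}$$

where the omitted terms are multiples of the other $W_\mu$ with $\mu<\lambda$.

Normalize $\Delta_0$ to have mass one. From (5) and its conjugate, $W_{(m,n)}$ has squared norm $(q)_m(q)_n$. On the resulting Hilbert space define bounded operators by

$$BW_{(m,n)}=\{m\}W_{(m-1,n)},\qquad AW_{(m,n)}=\{n\}W_{(m,n-1)}.$$

Their adjoints $B^*$ and $A^*$ raise $m$ and $n$ by one, with coefficient $1$. We regard elements of $\mathcal P$ as multiplication operators. Then (5) becomes

$$e=A+s,\qquad\text{where } s=B^*+A^*B.\tag{8}$$

This is the $q$-Toda Hamiltonian (see [4]). One checks that

$$AA^*=qA^*A+1-q,\qquad As=q\,sA+(1-q)s^*,\qquad A^*s=sA^*.\tag{9}$$

For a single oscillator with number operator $N$, let $\omega_u(X)=(1-u)\operatorname{Tr}(u^NX)$. For the pair, let $\omega$ be the product of $\omega_{t^2}$ on the $A$-oscillator and $\omega_t$ on the $B$-oscillator. Define a positive definite scalar product on operators by

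$$\langle X,Y\rangle=\omega(Y^*X).$$

By (6), the restriction of $\omega$ to $\mathcal P$ is a multiple of integration against $\Delta_t$. So the operators $P_\lambda$ are orthogonal. This is a $q$-analogue of the model of Killip and Nenciu [6] for the circular ensembles, with $A$ and $B$ in place of the Verblunsky coefficients.

An operator has *charge* $c$ if it changes $m+2n$ by $c$. Operators of different charges are orthogonal.

We represent $A^{*b}A^aB^{*j}B^i$ by the commutative monomial $\bar x^bx^a\bar y^jy^i$, and we call $i+j$ its *degree*. Let $\partial_uF=(F(u)-F(qu))/u$. Left multiplication by $A^*$ is multiplication by $\bar x$. Left multiplication by $A$ is $x+(1-x\bar x)\partial_{\bar x}$. The same rules hold for $B$ and $y$.

Define operators $[a,b,i,j]=A^{*b}\,[0,0,i,j]\,A^a$, which we call *brackets*, by

$$G(\sigma,\tau)=\sum_{i,j}[0,0,i,j]\frac{\sigma^i\tau^j}{(q)_i(q)_j}=\frac{(p)_\infty}{(\sigma\bar y)_\infty(\sigma\bar xy)_\infty(\tau x\bar y)_\infty(\tau y)_\infty},\qquad p=\sigma\tau x\bar xy\bar y.\tag{10}$$

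The brackets are linearly independent, because $[0,0,i,j]$ reduces to $\bar y^iy^j$ at $x=\bar x=0$. The adjoint of $[a,b,i,j]$ is $[b,a,j,i]$.

The bracket $[a,b,i,j]$ has degree $i+j$ and charge $i-j-2a+2b$, and we assign it the weight $(a+i,b+j)$. A bracket is determined by its weight, degree and charge. Let $\mathcal A_\lambda$ be the span of the brackets of weight $\le\lambda$.

**Proposition 5.** *For $v=[a,b,i,j]$ we have*

$$Av=q^{b+i}[a+1,b,i,j]+q^b\{i\}[a,b,i-1,j+1]+\{b\}[a,b-1,i,j],\tag{11}$$

$$sv=[a,b,i+1,j]+q^i\{j\}[a+1,b+1,i,j-1]+\{i\}[a,b+1,i-1,j].\tag{12}$$

*The map $D=\partial_y\partial_{\bar y}$ acts on brackets as $D_0+D_1+D_2+D_3$, where*

$$\begin{aligned}D_0v&=q^{i+j-1}\{i\}\{j\}[a+1,b+1,i-1,j-1],& D_1v&=q^j\{i\}\{i-1\}[a,b+1,i-2,j],\\ D_3v&=\{i\}\{j\}[a,b,i-1,j-1],& D_2v&=q^i\{j\}\{j-1\}[a+1,b,i,j-2].\end{aligned}\tag{13}$$

*Finally,*

$$W_{(m,n)}=\sum_{i,j}{m\brack i}{n\brack j}\,[m-i,\,n-j,\,i,\,j].\tag{14}$$

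*Proof.* Each of the following relations becomes an identity of polynomials after multiplication by $(1-p)/G$:

$$\begin{aligned}AG&=xG(q\sigma,\tau)+\sigma\partial_\tau G,& sG&=\partial_\sigma G+\bar x\partial_{\bar y}G,\\ \partial_{\bar y}G&=\sigma G+\tau xG(q\sigma,\tau),& \partial_yG&=\tau G+\sigma\bar xG(\sigma,q\tau).\end{aligned}$$

Comparing coefficients, and using $AA^{*b}=q^bA^{*b}A+\{b\}A^{*(b-1)}$, gives (11)–(13).

The right side of (14) is the coefficient of $\sigma^m\tau^n/((q)_m(q)_n)$ in $F=G/((\sigma x)_\infty(\tau\bar x)_\infty)$. We have $eF=(\partial_\sigma+\sigma\partial_\tau+\tau)F$, since both sides, multiplied by $(1-p)/F$, equal

$$x+\bar xy+\bar y+\sigma\bigl(y(1-x\bar x)+\bar x(1-y\bar y)\bigr)+\tau(1-x\bar xy\bar y)-\sigma\tau(\bar xy+xy\bar y+x\bar x\bar y).$$

So the right side of (14) satisfies (5). Exchanging $A$ with $B$ and $\sigma$ with $\tau$ fixes $F$ and sends $e$ to $e^*$, so the conjugate recurrence holds too. The two recurrences determine every $W_\lambda$ from $W_{(0,0)}=1$. ◇

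The maps $D_0,D_1,D_2,D_3$ lower the weight by $0,\delta_1,\delta_2,\delta_1+\delta_2$ respectively. In particular $D$ preserves $\mathcal A_\lambda$. For $Z$ homogeneous of degree $\ell$, set

$$R^tZ=\sum_r\frac{(-t)^rq^{\binom r2}(t)_{\ell-r}}{(q)_r(t)_\ell}\,D^rZ.\tag{15}$$

We say that $R^tZ$ has *level* $\ell$. Every polynomial in the oscillators is uniquely a sum of elements of distinct levels.

The coefficients in (15) are those of $C_\ell(x;t|q)/(t)_\ell$ in the basis $C_{\ell-2r}(x;0|q)$, by a limiting case of (2). Therefore (2) gives

$$R^TZ=\sum_r t^r\,\frac{(T/t)_r(T)_{\ell-r}(t)_{\ell-2r+1}}{(q)_r(T)_\ell(t)_{\ell-r+1}}\;R^tD^rZ.\tag{16}$$

These coefficients are nonnegative for $0\le T\le t$. Note that $R^0$ is the identity.

Write $R^t_{ij}(B)=R^t(y^i\bar y^j)$, and let $R^t_{ij}(A)$ be the same expression in $A$ and $A^*$. These are Koornwinder's $q$-disk polynomials [7]. We check their orthogonality in our normalization.

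**Lemma 6.** *The $R^t_{ij}(B)$ are orthogonal for $\omega_t$. Hence operators of different levels are orthogonal.*

*Proof.* Only polynomials with the same value of $d=j-i$ need to be compared. By taking adjoints and using the cyclicity of the trace, we may assume $d\ge0$. It is then enough to show that $\operatorname{Tr}(u^NB^dR^t_{ij}(B))=0$ for $u=tq^k$ with $0\le k<i$.

The $q$-binomial theorem gives

$$\operatorname{Tr}\bigl(u^NB^dB^{*(j-r)}B^{i-r}\bigr)=u^{i-r}(q)_{j-r}/(u)_{j-r+1}.$$

So the trace in question is a multiple of

$$\sum_r(-1)^rq^{\binom r2}{i\brack r}\;q^{-kr}\,(tq^{k+j+1-r})_{i-1-k}.$$

The last two factors form a polynomial of degree less than $i$ in $q^{-r}$. The sum vanishes because $\sum_r(-1)^rq^{\binom r2}{i\brack r}w^r=(w)_i$ is zero at $w=1,q^{-1},\dots,q^{1-i}$. ◇

We now split each Macdonald polynomial according to level and charge. Part (iii) below is the source of the positivity in Theorem 1.

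**Theorem 7.** *There is an orthogonal family of operators $\Psi_v$, indexed by the brackets, with the following properties.*

*(i) The level and charge of $\Psi_v$ are the degree and charge of $v$. The operator $P_\lambda$ is a combination, with positive coefficients, of the $\Psi_v$ with $v$ of weight $\lambda$.*

*(ii) We have*

$$\Psi_{[m,n,0,0]}=R^{t^2}_{mn}(A),\qquad \Psi_{[0,n,m,0]}=\sum_i{m\brack i}A^{*(n+i)}R^t_{i,m-i}(B).\tag{17}$$

*(iii) Both $A\Psi_v$ and $A^*\Psi_v$ are nonnegative combinations of the $\Psi_w$.*

The proof rests on two lemmas.

**Lemma 8.** *If $X\in\mathcal A_\lambda$ and $\mu\not\le\lambda$, then $\langle X,P_\mu\rangle=0$.*

*Proof.* Give the letters $A,s$ the weight $(1,0)$, and the letters $A^*,s^*$ the weight $(0,1)$. By (12), taking adjoints, and induction on the degree, every element of $\mathcal A_\lambda$ is a combination of words of weight $\le\lambda$.

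Call $X$ *$\lambda$-good* if there is an $h$ in the span of $\{P_\nu:\nu\le\lambda\}$ with $\omega(fX)=\omega(fh)$ for all $f\in\mathcal P$. It suffices to show that every word of weight $\lambda=(m,n)$ is $\lambda$-good. We use induction on the length, the empty word being good.

Shorter words of weight $<\lambda$ are $\lambda$-good. So are $eY$ and $e^*Y$, when $Y$ is a word of weight $\lambda-(1,0)$ or $\lambda-(0,1)$ respectively. Write $\sim$ for equality modulo these elements.

By (9) and its adjoint, the leftmost letter $s$ or $s^*$ of a word can be moved to the front, at the cost of a power of $q$. There it may be replaced by $-A$ or $-A^*$, by (8). Repeating this, and then reordering $A$ and $A^*$, we reduce every word to a multiple of $X=A^{*n}A^m$.

Since $e$ and $e^*$ commute with $f$, cyclicity of the trace gives

$$\omega(feY)=\omega\bigl(fY(t^{-2}A+ts)\bigr),\qquad \omega(fe^*Y)=\omega\bigl(fY(t^2A^*+t^{-1}s^*)\bigr).$$

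If $m\ge1$, take $Y=A^{*n}A^{m-1}$. Then $Y(t^{-2}A+ts)$ is $\lambda$-good, and

$$Y(t^{-2}A+ts)\sim(t^{-2}-tq^{m+n-1})X.$$

If $m=0$, take $Y=A^{*(n-1)}$. Then $Y(t^2A^*+t^{-1}s^*)$ is $\lambda$-good, and

$$Y(t^2A^*+t^{-1}s^*)\sim(t^2-t^{-1}q^{1-n})X.$$

Neither scalar is zero, so $X$ is $\lambda$-good. ◇

Define $M_1=U_1+D_1$ and $M_2=U_2+D_2$, where

$$U_1[a,b,i,j]=\{a\}\{i\}[a-1,b,i-1,j+1],\qquad U_2[a,b,i,j]=\{b\}\{j\}[a,b-1,i+1,j-1].$$

For $X\in\mathcal A_\lambda$, let $X^0,X^1,X^2$ be its components of weights $\lambda$, $\lambda-\delta_1$, $\lambda-\delta_2$ in the basis of brackets. Let $\Pi_{\ell,c}$ be the orthogonal projection onto level $\ell$ and charge $c$. It preserves $\mathcal A_\lambda$, by (15) and (16).

**Lemma 9.** *If $\lambda=(m,n)$ and $X=\Pi_{\ell,c}P_\lambda$, then*

$$X^1=-\kappa_mM_1X^0,\qquad X^2=-\kappa_nM_2X^0.\tag{18}$$

*Proof.* The second relation follows from the first by taking adjoints. The first is trivial for $m\le1$, so let $m\ge2$.

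From (14) and $\{j\}+q^j\{b\}=\{b+j\}$ we get $M_1W_\lambda=\{m\}\{m-1\}W_{\lambda-\delta_1}$. By (7), the relation therefore holds for $X=P_\lambda$. Since $M_1$ preserves charge, it holds for each charge component of $P_\lambda$.

Put $\Lambda_\ell=q^{-\ell/2}+tq^{\ell/2}$, and let $L$ act in degree $\ell$ as $\Lambda_\ell-tq^{-\ell/2}D$. We have

$$\Lambda_\ell-\Lambda_{\ell-2r}=q^{-\ell/2}\{r\}(1-tq^{\ell-r}).\tag{19}$$

Comparison with (15) shows that $L$ acts on level $\ell$ as the scalar $\Lambda_\ell$. These scalars are distinct, so on $\mathcal A_\lambda$ the projection onto a level is a polynomial in $L$. It remains to show that $L$ preserves the relation.

Let $L_0$ be the weight-preserving part of $L$, obtained by replacing $D$ with $D_0$. What we need is

$$\kappa_m(M_1L_0-L_0M_1)v=tq^{-\ell/2}D_1v\tag{20}$$

for every bracket $v$ of weight $\lambda$ and degree $\ell$. From (13),

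$$(U_1D_0-D_0U_1)v=(1-q)(q^{m-1}-q^{\ell-1})D_1v,\qquad D_1D_0=qD_0D_1.$$

Now $U_1$ preserves the degree and $D_1$ lowers it by two. Using (19) with $r=1$, we obtain

$$(M_1L_0-L_0M_1)v=q^{-\ell/2}(1-q)\bigl[(1-tq^{\ell-1})-t(q^{m-1}-q^{\ell-1})\bigr]D_1v.$$

The expression in square brackets is $1-tq^{m-1}$, which proves (20). ◇

*Proof (of Theorem 7).* Let $v=[a,b,i,j]$ have weight $\lambda=(m,n)$, degree $\ell$ and charge $c$. By (7) and (14), every bracket of weight $\lambda$ has a positive coefficient in $P_\lambda$. We compute $\Pi_{\ell,c}P_\lambda$ by (16) with $T=0$. The coefficients there and in (13) are nonnegative, so $v$ has a positive coefficient in $\Pi_{\ell,c}P_\lambda$.

Let $\Psi_v$ be the multiple of $\Pi_{\ell,c}P_\lambda$ in which this coefficient is $1$. All other brackets of weight $\lambda$ in $\Psi_v$ have degree less than $\ell$.

If $\lambda\ne\mu$, we may assume $\mu\not\le\lambda$. Then Lemma 8 gives

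$$\langle\Pi_{\ell,c}P_\lambda,\Pi_{\ell,c}P_\mu\rangle=\langle\Pi_{\ell,c}P_\lambda,P_\mu\rangle=0.$$

So the $\Psi_v$ are orthogonal. By counting dimensions, those with $v$ of weight $\le\lambda$ form a basis of $\mathcal A_\lambda$. By Lemma 8 again, those of weight $<\lambda$ do not occur in $P_\lambda$. This proves (i).

The operator $\Psi_{[m,n,0,0]}$ is $x^m\bar x^n$ plus multiples of $x^{m-r}\bar x^{n-r}$ with $r>0$. These operators are orthogonal for $\omega_{t^2}$, so Lemma 6 gives the first formula in (17).

The sum in the second formula is $R^t[0,n,m,0]$. It lies in $\mathcal A_{(m,n)}$ and has level $m$ and charge $m+2n$. A bracket of weight $\le(m,n)$ satisfies $a+b+i+j\le m+n$. The only such bracket of degree $m$ and charge $m+2n$ is $[0,n,m,0]$. This proves (ii).

We turn to (iii). Multiplication by $A$ or $A^*$ preserves the level. Put $\lambda^+=\lambda+(0,1)$, and suppose that $\Psi_w$ occurs in $A^*\Psi_v$, where $w$ has weight $\mu$. Then $\mu\le\lambda^+$. Since $\langle A^*\Psi_v,\Psi_w\rangle=\langle\Psi_v,A\Psi_w\rangle$, equation (11) also gives $\lambda\le\mu+(1,0)$. Hence

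$$\lambda^+-\mu\in\{0,\ \delta_1,\ \delta_2,\ \delta_1+\delta_2\}.$$

In each case $w$ is determined by its degree $\ell$ and its charge $c+2$. We take the four cases in turn.

For $\mu=\lambda^+$ we have $w=[a,b+1,i,j]$, and the coefficient is $1$. Put $Y=A^*\Psi_v-\Psi_{[a,b+1,i,j]}$. Only the other three cases contribute to $Y$, so the top weight component of $\Psi_{[a,b+1,i,j]}$ is $A^*\Psi_v^0$.

By (18), the component of $Y$ of weight $\lambda^+-\delta_1$ is $\kappa_m(M_1A^*-A^*M_1)\Psi_v^0$. This is zero, because the coefficients of $M_1$ do not involve $b$. So the second case does not occur.

The component of $Y$ of weight $\lambda^+-\delta_2$ is $(\kappa_{n+1}M_2A^*-\kappa_nA^*M_2)\Psi_v^0$. Here $w=[a,b,i+1,j-1]$, which requires $j\ge1$. Only $U_2$, acting on the terms of degree $\ell$, can produce $w$. The coefficient of $\Psi_w$ is therefore

$$\{j\}\bigl(\kappa_{n+1}\{b+1\}-\kappa_n\{b\}\bigr)=\frac{tq^b\{j\}(1-tq^{j-1})}{(1-tq^{n-1})(1-tq^n)}>0.$$

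In the last case $w=[a-1,b,i,j]$. By (11), the coefficient of $\Psi_v$ in $A\Psi_w$ is $q^{b+i}$. So $\langle A^*\Psi_v,\Psi_w\rangle>0$.

Thus left multiplication by $A^*$ has a nonnegative matrix in the orthogonal basis $\Psi$. The same is then true of its adjoint, which is left multiplication by $A$. ◇

## 3. Proof of Theorem 1

Let $0<T<1$. We apply Section 2 at the parameter $T$, and write $P^T_\lambda$ and $\Psi^T_v$ for the resulting operators. Let $\mathcal C$ be the cone of nonnegative combinations of the $\Psi^T_v$. By Theorem 7, it contains every $P_\lambda^T$ and is stable under left multiplication by $A$ and $A^*$.

Define

$$\varphi_{ij}(X)=(\omega_T\otimes\omega_T)\bigl(R^T_{ij}(B)^*X\bigr).\tag{21}$$

Here both oscillators carry the same parameter, which will allow us to exchange them.

**Lemma 10.** *Each $\varphi_{ij}$ is nonnegative on $\mathcal C$.*

*Proof.* By Lemma 6, $\varphi_{ij}(\Psi_v^T)=0$ unless $v$ has degree $i+j$ and charge $j-i$. At most one bracket of each weight qualifies. By Theorem 7(i), it is therefore enough to show that $\varphi_{ij}(P^T_{(m,n)})\ge0$ for all $m$ and $n$.

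Applying $\omega_T$ to the $B$-oscillator is the projection onto level zero. By (17), it sends $P^T_{(n,m)}$ to a positive multiple of $R^{T^2}_{nm}(A)$.

Exchanging $A$ and $B$ exchanges $e$ and $e^*$, and so it sends $P^T_{(n,m)}$ to $P^T_{(m,n)}$. Hence applying $\omega_T$ to the $A$-oscillator sends $P^T_{(m,n)}$ to a positive multiple of $R^{T^2}_{nm}(B)$. Since $T^2<T$, equation (16) writes this as a nonnegative combination of the orthogonal polynomials $R^T_{i'j'}(B)$. ◇

*Proof (of Theorem 1).* Necessity was shown in Example 3, and the case $T=t$ is trivial. By continuity we may assume $0<T\le t^2$.

Let $\nu=(m,n)$, and let $\Theta$ be the operator $\Psi_{[0,n,m,0]}$ at the parameter $t$. By Theorem 7(i), $\Theta$ is orthogonal to $P_\mu(q,t)$ for $\mu\ne\nu$, and its scalar product with $P_\nu(q,t)$ is positive. So $K_{\lambda\nu}$ is a positive multiple of

$$\langle P^T_\lambda,\Theta\rangle=\sum_i{m\brack i}\,(\omega_{t^2}\otimes\omega_t)\bigl(R^t_{i,m-i}(B)^*\,A^{n+i}P^T_\lambda\bigr).\tag{22}$$

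We change the parameter of each oscillator to $T$.

On the $B$-oscillator, consider the functional $Z\mapsto\omega_t(R^t_{i,m-i}(B)^*Z)$. By (16) and Lemma 6, it is nonnegative on every $R^T_{i'j'}(B)$. On polynomials of bounded degree it is therefore a nonnegative combination of the functionals $Z\mapsto\omega_T(R^T_{i'j'}(B)^*Z)$.

On the $A$-oscillator, put $u=t^2/T$. We have $A^{*r}A^r=(q)_r{N\brack r}$, so Newton interpolation at $1,q,q^2,\dots$ gives

$$u^N=\sum_{r\ge0}c_r\,A^{*r}A^r,\qquad c_r=\frac{(u-1)(u-q)\cdots(u-q^{r-1})}{(q)_r}.\tag{23}$$

The hypothesis $T\le t^2$ says that $u\ge1$, and so every $c_r$ is nonnegative. For a bounded operator $Z$ it follows that

$$\omega_{t^2}(Z)=\frac{1-t^2}{1-T}\sum_{r\ge0}c_r\,\omega_T(A^{*r}A^rZ).$$

The exchange of the sum with the trace is justified because the double series is dominated by $\|Z\|\operatorname{Tr}(t^{2N})$.

Thus (22) is a convergent sum, with nonnegative coefficients, of the numbers

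$$\varphi_{i'j'}\bigl(A^{*r}A^{r+n+i}P^T_\lambda\bigr).$$

The operator inside lies in $\mathcal C$. By Lemma 10, each of these numbers is nonnegative. ◇

*Proof (of Proposition 4).* Let $\mu=(m,1^r)$, and work in $d\ge m+r$ variables. Let $P^\theta_\lambda$ be the monic Jack polynomial with parameter $1/\theta$. We use the Pieri rules of [8, VI.10], whose coefficients are positive for $\theta>0$.

Up to positive factors, the one-row polynomials $P^{k\theta}_{(m)}$ have the generating function $\prod_i(1-uz_i)^{-k\theta}$. This is the $k$-th power of the generating function for $\theta$. Hence $P^{k\theta}_{(m)}$ is $P^\theta$-positive, which settles the case $r=0$.

Let $r\ge1$. The operator

$$\square=\frac12\sum_iz_i^2\frac{\partial^2}{\partial z_i^2}+\theta\sum_{i\ne j}\frac{z_i^2}{z_i-z_j}\frac{\partial}{\partial z_i}$$

has the eigenvalue $\sum_{(i,j)\in\lambda}(j-1+\theta(d-i))$ on $P^\theta_\lambda$ [8, VI.4, Ex. 3]. With $e_r$ the elementary symmetric polynomial, put

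$$\Gamma f=\square(e_rf)-e_r\,\square f-f\,\square e_r.$$

The first-order part of $\square$ cancels, so $\Gamma$ does not depend on $\theta$.

Let $|\lambda|=m$, and write $e_rP^\theta_\lambda=\sum_I\psi_IP^\theta_{\lambda+I}$, where $I$ is the set of rows that receive a cell. Then

$$(me_r-\Gamma)P^\theta_\lambda=\sum_I\psi_I\Bigl(m-\sum_{i\in I}\lambda_i+\theta\sum_{i\in I}i-\theta\binom{r+1}2\Bigr)P^\theta_{\lambda+I}.\tag{24}$$

All the coefficients are nonnegative, so $me_r-\Gamma$ preserves $P^\theta$-positivity.

Now use (24) with $k\theta$ in place of $\theta$ and with $\lambda=(m)$. The term $I=\{1,\dots,r\}$ vanishes, and what remains is a positive multiple of $P^{k\theta}_\mu$. So $P^{k\theta}_\mu$ is $P^\theta$-positive. Taking $\theta=1/(k\alpha)$ gives the result. ◇

## 4. References

1. P. Alexandersson, J. Haglund and G. Wang, Some conjectures on the Schur expansion of Jack polynomials, *J. Comb.* **12** (2021).
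2. M. Anshelevich and Y.-C. Huang, Gaussian ensembles, Jack extreme characters, and Jack positivity, arXiv:2612.40890.
3. A. Bhattacharya, Haglund's positivity conjecture for multiplicity one pairs, preprint, 2022.
4. A. Gerasimov, D. Lebedev and S. Oblezin, On $q$-deformed $\mathfrak{gl}_{\ell+1}$-Whittaker function I, *Comm. Math. Phys.* **294** (2010), 97–119.
5. G. Gasper and M. Rahman, "Basic Hypergeometric Series," second edition, Cambridge Univ. Press, 2004.
6. R. Killip and I. Nenciu, Matrix models for circular ensembles, *Int. Math. Res. Not.* (2004), 2665–2701.
7. T. H. Koornwinder, Positive convolution structures associated with quantum groups, in "Probability Measures on Groups X," Plenum, 1991, 249–268.
8. I. G. Macdonald, "Symmetric Functions and Hall Polynomials," second edition, Oxford Univ. Press, 1995.
9. M. Yoo, A combinatorial formula for the Schur coefficients of the integral form of the Macdonald polynomials in the two column and certain hook cases, *Ann. Comb.* **16** (2012), 389–410.
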